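# Exact almost sure envelopes for the maximal local time of random walks and diffusions in random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the almost sure lower envelope of the maximal local time, with its exact constant, for one-dimensional random walks in i.i.d. random environment and for diffusions in Lévy potentials with jumps of both signs. The recurrent, sub-ballistic, critical and ballistic regimes are all covered. For transient walks, even the order of magnitude was open. For Sinai's walk, we identify the constant in the law of the iterated logarithm of Dembo, Gantert, Peres and Shi. We also compute the $\limsup$ for transient walks with zero speed, and we show that the two constants for Brox's diffusion are $1/8$ and $j_0^2/8$.

## 1. Introduction

We ask how small, and how large, the time spent at the most visited site can be for a process in a one-dimensional random environment. Two models are treated together.

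In the first, $(\omega_n)_{n\in\mathbb Z}$ are i.i.d. in $(0,1)$. The walk $S$ starts from $0$ and jumps from $n$ to $n+1$ with probability $\omega_n$, and to $n-1$ otherwise. With $\rho_n=(1-\omega_n)/\omega_n$, its potential is defined by $V(0)=0$, $V(n)-V(n-1)=\log\rho_n$ and $V(x)=V(\lfloor x\rfloor)$. We write $\xi^*(n)$ for the largest number of visits to one site before time $n$.

In the second, $V$ is a Lévy process indexed by $\mathbb R$ with $V(0)=0$. The diffusion $X$ starts from $0$ and has generator $\frac12e^{V}\frac{d}{dx}(e^{-V}\frac d{dx})$. We write $\mathcal L^*(t)$ for the supremum of its local time at time $t$.

In both models $V$ is not identically zero and satisfies one of the following hypotheses.

- **(T)** $E|V(1)|<\infty$, and there are $\kappa'>\kappa>0$ with $Ee^{\kappa V(1)}=1$ and $Ee^{\kappa'V(1)}<\infty$.
- **(R)** $EV(1)=0$ and $E|V(1)|^r<\infty$ for some $r>2$. We then set $\kappa=0$.

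Under (T) the process is transient to $+\infty$, with positive speed exactly when $\kappa>1$ (see Kesten, Kozlov and Spitzer [14] and Singh [21]). Under (R) it is recurrent. Below, $\log_j$ is the $j$-th iterate of the logarithm.

For the recurrent walk, Dembo, Gantert, Peres and Shi [5] answered a question of Révész. They proved, for a uniformly elliptic walk reflected at $0$, that $\liminf\xi^*(n)\log_3n/n$ is a positive finite constant, which they did not identify. Gantert, Peres and Shi [10] computed $\limsup\xi^*(n)/n$. For Brox's diffusion, where $V$ is a standard Brownian motion, Shi [20] and Diel [7] obtained
$$\frac1{32}\le\limsup_{t\to\infty}\frac{\mathcal L^*(t)}{t\log_3t}\le\frac{e^2}2,\qquad \frac{j_0^2}{64}\le\liminf_{t\to\infty}\frac{\mathcal L^*(t)}{t/\log_3t}\le\frac{e^2\pi^2}4,\tag{1.1}$$
where $j_0$ is the first positive zero of the Bessel function $J_0$.

For the transient walk, Gantert and Shi [11] found the upper envelope of $\xi^*$, with an unidentified constant when $\kappa\le1$. The lower envelope remained open, as noted in [23]. Limit laws are given by Dolgopyat and Goldsheid [8] and Kołodziejska [15]. For transient diffusions, Devulder [6] and Véchambre [23] found the $\liminf$ when $\kappa>1$, for drifted Brownian and spectrally negative potentials respectively. When $\kappa<1$, the paper [23] gives the order $t/\log_2t$ and an upper bound on the constant, for spectrally negative potentials of unbounded variation.

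### 1.1. Main results

For the walk, let $X$ be $S$ with independent exponential holding times of mean one, and let $\mathcal L^*(t)$ be the longest time spent at one site. **All the results stated for $\mathcal L^*(t)$ also hold for $\xi^*(n)$, with $t=n$** (Subsection 4.4). The state space $\mathbb T$ is $\mathbb Z$ or $\mathbb R$, and $\nu$ is the counting or Lebesgue measure. Set
$$\mu(x)=\tfrac12\big(e^{-V(x-1)}+e^{-V(x)}\big)\ \text{ if }\mathbb T=\mathbb Z,\qquad \mu(x)=e^{-V(x)}\ \text{ if }\mathbb T=\mathbb R .$$
Intervals are understood as subsets of $\mathbb T$. Following [5], the *effective width* of an interval $J$ is $R(J)=\int_J\mu\,d\nu/\sup_J\mu$. We call $I_n=(n-1,n]$ the $n$-th cell and put $\bar\mu_n=\sup_{I_n}\mu$.

We start with the transient case. Let $Q$ be the law under which the increments of $V$ on $(-\infty,0]$ are unchanged, while those on $[0,n]$ are tilted by $e^{\kappa V(n)}$ for every $n\geq1$. Under $Q$, $V$ tends to $+\infty$ in both directions. Let $\mathcal M$ be the event that $0$ is the first index maximizing $\bar\mu_n$. Shifting the origin by an integer replaces $Q$ by an equivalent law, so $Q(\mathcal M)>0$. We define a constant $\vartheta$ and a random variable $\mathcal R$ by
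$$\vartheta=E_Q[\bar\mu_0^\kappa;\mathcal M],\qquad Ef(\mathcal R)=\vartheta^{-1}E_Q[\bar\mu_0^\kappa f(R(\mathbb T));\mathcal M].$$

Let $G=\int_0^\infty e^{V(x)}dx$, and let $\mathcal E$ be an independent exponential variable of mean one. If $V(1)$ is arithmetic, let $d$ be its span. Otherwise let $d=1$.

**Fact 1.1** ([12, Theorem 4.1], [13, Theorem 2]). *Under (T), $P(2\mathcal EG>s)\sim p(s)s^{-\kappa}$ as $s\to\infty$. The function $p$ is positive and continuous, $p(e^ds)=p(s)$, and $s^{-\kappa}p(s)$ is strictly decreasing. If $V(1)$ is not arithmetic, then $p$ is the constant $2^\kappa\Gamma(1+\kappa)C_K$, where $C_K=\lim s^\kappa P(G>s)$.*

The cited theorems give the tail of $G$, with a limit measure $\pi$. Integrating over $\mathcal E$ gives the statement above, with $s^{-\kappa}p(s)=\int e^{-s/2y}\pi(dy)$.

For $\kappa>1$, let $v=(2E\mu(0)\,EG)^{-1}$ be the speed. For the walk, $v=(1-E\rho_0)/(1+E\rho_0)$.

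**Theorem 1.2.** *Assume (T). There is a constant $c_\kappa\in(0,\infty)$ such that, almost surely,*
$$\begin{aligned}
\liminf_{t\to\infty}\frac{\mathcal L^*(t)}{t/\log_2t}&=c_\kappa&&\text{if }\kappa<1,\\
\liminf_{t\to\infty}\frac{\mathcal L^*(t)}{t/(\log t\,\log_2t)}&=c_1&&\text{if }\kappa=1,\\
\liminf_{t\to\infty}\frac{\mathcal L^*(t)}{(t/\log_2t)^{1/\kappa}}&=c_\kappa^{1/\kappa}&&\text{if }\kappa>1.
\end{aligned}$$
*If $V(1)$ is not arithmetic, then $c_1=\vartheta$, $c_\kappa=vp\vartheta$ for $\kappa>1$, and*
$$c_\kappa=\sup\Big\{\lambda\ge0:\ \sum_{j\ge1}\frac{\kappa}{j-\kappa}\,\frac{\lambda^jE\mathcal R^j}{j!}<1\Big\}\quad\text{for }\kappa<1.\tag{1.2}$$
*In general, $c_\kappa=\inf_{s>0}c(s)$, with $c(s)$ as in (1.3) below.*

Define a measure $\Pi$ on $(0,\infty)^2$, with coordinates $(M,R)$, by
$$\Pi(f(R);M>s)=s^{-\kappa}E_Q\big[\bar\mu_0^\kappa\,p(s/\bar\mu_0)f(R(\mathbb T));\mathcal M\big].$$
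With $\bar p=d^{-1}\int_0^dp(e^x)dx$, put
$$c(s)=\begin{cases}\sup\{\lambda\ge0:\ \Pi(e^{\lambda MR/s}-1;M\le s)<\Pi(M>s)\}&\text{if }\kappa<1,\\ s\,\Pi(M>s)/\bar p&\text{if }\kappa=1,\\ v\,s^\kappa\,\Pi(M>s)&\text{if }\kappa>1.\end{cases}\tag{1.3}$$
This function satisfies $c(e^ds)=c(s)$. When $p$ is constant, $\Pi$ is the product of $p\vartheta\kappa s^{-\kappa-1}ds$ and the law of $\mathcal R$, which gives the formulas in the theorem. Keeping only the first term of (1.2) yields $c_\kappa\le(1-\kappa)/(\kappa E\mathcal R)$, a bound of the form found in [23].

We now treat the recurrent case. For $z>0$ let
$$\varsigma_z=\inf\{x>0:\ z\mu(x)>1\},\qquad\Theta_z=z\int_{(0,\varsigma_z)}\mu\,d\nu,\qquad\lambda_V=\sup\Big\{\lambda:\ \sup_{z>0}Ee^{\lambda\Theta_z}<\infty\Big\}.$$

**Theorem 1.3.** *Assume (R). Then $c_0=\min(\lambda_V,\lambda_{-V})$ belongs to $(0,\infty)$ and, almost surely,*
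$$\liminf_{t\to\infty}\frac{\mathcal L^*(t)}{t/\log_3t}=c_0 .$$

For the $\limsup$ we obtain the following two results.

**Theorem 1.4.** *Assume (T) with $\kappa\le1$, and let $r_*=\operatorname{ess\,inf}\mathcal R$. Almost surely, $\limsup\mathcal L^*(t)/t=1/r_*\in(0,\infty]$. For the walk, if $\omega_-<\omega_+$ are the extreme points of the support of $\omega_0$, this reads*
$$\limsup_{n\to\infty}\frac{\xi^*(n)}n=\frac{(2\omega_+-1)(1-2\omega_-)}{2(\omega_+-\omega_-)\min(\omega_+,1-\omega_-)}.\tag{1.4}$$

Thus the formula proved in [10] for recurrent walks also gives the constant of [11].

**Theorem 1.5.** *For Brox's diffusion, the $\limsup$ and the $\liminf$ in (1.1) equal $1/8$ and $j_0^2/8$ respectively.*

When $r_*=0$ in Theorem 1.4, we do not look for the exact normalization of the $\limsup$.

### 1.2. Sketch of proofs and organisation of the paper

The proofs rest on Lemma 1.7. It says that, at all times simultaneously, the local time in a valley is proportional to $\mu$. Estimates of this kind at particular times go back to [20] and [7]. The uniform version handles the valley that $X$ is still visiting, which is a main difficulty in [23].

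In Section 2 we study the case $\kappa>0$. The Poisson description of traps is known at the level of convergence in law [8, 9]. Here we need it with a polynomially small error and with control of exponential moments up to the critical exponent. We obtain this by tilting the potential around the maximum of $\mu$, a centering familiar in extreme value theory [17]. As in [23], we then add up the time spent before the first high peak. The constant (1.2) is the Cramér exponent of this sum.

In Section 3 we study the case $\kappa=0$. We show that the effective width of a valley has exponential moments up to order $\lambda_V$, and that this order is sharp. Section 4 contains the proofs of the technical lemmas.

### 1.3. Facts and notations

We write $P$ for the annealed law and $P^V$ for the quenched law. Positive constants $c,C$ may change from line to line. A *rise* of $V$ on an interval is a difference $V(y)-V(x)$ with $x\le y$ in that interval. A *fall* is its opposite.

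Let $A(x)=\int_0^xe^{V(y)}dy$, and let $\mathcal L_B$ be the local time of a Brownian motion $B$ independent of $V$. Put $T(s)=\int\mu(x)\mathcal L_B(s,A(x))\nu(dx)$. In both models we may take $X=A^{-1}\circ B\circ T^{-1}$. For the walk, this is because the local time of $B$ at $A(n)$ before it reaches $A(n\pm1)$ is exponential with mean $1/\mu(n)$. The local time of $X$ is
$$\mathcal L(t,x)=\mu(x)\ell(t,x),\qquad\ell(t,x)=\mathcal L_B(T^{-1}(t),A(x)),$$
and $\int\mathcal L(t,x)\nu(dx)=t$. We write $H(x)$ for the hitting time of $x$.

**Fact 1.6** (Ray–Knight, [18, Chapter XI]). *Under $P^V$, for $0<y\le\infty$ with $A(y)<\infty$, the process $(\ell(H(y),x))_{0\le x\le y}$ has the law of $Z(A(y)-A(x))$, where $Z$ is a two-dimensional squared Bessel process started from $0$. In particular $\ell(H(y),x)$ is exponential with mean $2(A(y)-A(x))$. Starting from $x$, the value of $\ell(\cdot,x)$ at the exit from $(x_-,x_+)$ is exponential with mean at least $\min_\pm|A(x_\pm)-A(x)|$.*

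**Lemma 1.7.** *Let $\epsilon\in(0,1)$. Almost surely, for all large $N$, all integers $|n|\le N$, all $|x|\le N$ and all $t\in[0,\infty]$ with $\ell(t,n)<\infty$,*
$$|\mathcal L(t,x)-\mu(x)\ell(t,n)|\le\epsilon\mu(x)\ell(t,n)+(\log N)^2\mu(x)\big(|A(x)-A(n)|+e^{V(n)}\big).$$

**Fact 1.8** (Arratia, Goldstein and Gordon [1, Theorem 2]). *Let $\eta_1,\dots,\eta_N$ be identically distributed in $(0,\infty)^2\cup\{\partial\}$, each independent of the family of those at distance more than $k\geq1$. Let $p_1=P(\eta_1\ne\partial)$ and $p_2=\max_{0<|i-j|\le k}P(\eta_i\ne\partial,\eta_j\ne\partial)$. Then $\{(n,\eta_n):\eta_n\ne\partial\}$ is within total variation distance $CNk(p_1^2+p_2)$ of the Poisson process with the same intensity.*

This form follows by applying the cited theorem to finer and finer finite partitions of the marks.

## 2. Almost sure behavior when $\kappa>0$

In this section we assume (T) and fix $\epsilon\in(0,1/10)$. The parameter $u$ ranges over $\{e^{kd}:k\ge1\}$, and
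$$h=\log u,\qquad w=\lfloor\gamma h\rfloor,\qquad m=\lceil h^2\rceil,\qquad N=\lfloor u^\kappa h\rfloor .$$
The constant $\gamma>0$ is small and fixed. The number $\delta>0$ is arbitrary, provided it is small enough in terms of $\gamma$. An event is *negligible* if its probability is $O(u^{-c})$ for some $c>0$. Almost surely, such an event occurs for finitely many $u$ only.

### 2.1. Traps for the process

Let $\Lambda(x)=\mathcal L(\infty,x)$, $G(x)=\int_x^\infty e^{V(y)}dy$, and
$$\beta_n=\sup_{n-1\le x\le y\le n}e^{V(y)-V(x)},\qquad y_n=e^{-V(n)}G(n),\qquad D_n=\beta_n(1+y_n).$$
We have $E\beta_n^{\kappa'}<\infty$. For a Lévy potential this is seen by separating the jumps larger than $1$ in absolute value [19, Section 25]. The variables $\beta_n$ and $y_n$ are independent, so
$$\tfrac12\le\bar\mu_ne^{V(n)}\le\beta_n,\qquad\sup_{I_n}\mu G\le D_n,\qquad P(D_n>s)\le Cs^{-\kappa}.\tag{2.1}$$
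Since $Ee^{\kappa V(1)/2}<1$, we also have
$$E_Q\,\bar\mu_i^{\kappa/2}\le Ce^{-c|i|},\qquad i\in\mathbb Z.\tag{2.2}$$

We call $n$ *deep* if $D_n\ge u^{1-2\delta}$. We call it *regular* if all rises on $[n-2w-1,n+2w]$ are at most $h/4$, and $\bar\mu_i<\bar\mu_n$ whenever $w/2<|i-n|\le2w$.

**Lemma 2.1.** *We have*
$$P(0\text{ is deep and not regular})+\sup_{k>w}P(0\text{ and }k\text{ are deep})\le Cu^{-\kappa-c}.$$

Let $W_n=(n-w-1,n+w]$. We call $n$ a *trap* if:

(a) $n$ is the first index maximizing $\bar\mu_i$ over $|i-n|\le w$;

(b) all rises on $[n-w-1,n+w]$ are at most $h/4$;

(c) $M_n:=\bar\mu_n\ell(\infty,n)>u^{1-\delta}$.

The mark of a trap is $(M_n,R_n)$, where $R_n=R(W_n)\le2w+1$.

The probability that $X$ visits $j-m+1$ after $H(j)$ equals $E[G(m-1)/G(0)]$. The ratio is at most $\min(1,\beta_1e^{V(m-1)-V(1)}y_{m-1})$. Taking its moment of order $\min(1,\kappa/2)$ gives
$$P\big(X\text{ visits }j-m+1\text{ after }H(j)\big)\le Ce^{-cm},\qquad j\ge0.\tag{2.3}$$

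Consider the path from $H(n-1)$ until it next leaves $(n-m,n+m)$. Using its local time on $I_n$ in place of the total local time defines the *local version* of any quantity attached to $I_n$. By (2.3), the two versions differ with probability at most $Ce^{-cm}$. By the Markov property, the local versions form a stationary sequence, in which each term is independent of the family of terms at distance more than $2m$.

**Lemma 2.2.** *Almost surely, for all large $u$:*

*(i) There are at most $u^{1/8}$ traps in $[1,N]$. They are more than $4m$ apart, and none lies in $[1,4m]$. For $0\le j\le2N$, $X$ does not visit $j-m+1$ after $H(j)$.*

*(ii) For each trap $n\in[1,N]$ and each $t\le\infty$, with $U=\bar\mu_n\ell(t,n)$,*
$$\Big|\sup_{W_n}\mathcal L(t,\cdot)-U\Big|\le\epsilon U+u^{3/4},\qquad\Big|\int_{W_n}\mathcal L(t,\cdot)d\nu-UR_n\Big|\le\epsilon UR_n+u^{3/4}.$$

*(iii) On $(0,N-m]$, outside the windows $W_n$ of these traps, $\Lambda\le2u^{1-\delta}$.*

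*Proof.* Given $V$, $M_n$ is exponential with mean at most $2D_n$. Hence
$$P(n\text{ is a trap but is not deep})\le e^{-u^\delta/2}.\tag{2.4}$$
By (a), two traps are more than $w$ apart. So (i) follows from (2.1), (2.3), Lemma 2.1 and Markov's inequality. In the same way, we may assume that every deep $j\in[1,N]$ is regular and larger than $4m$.

Let $n$ satisfy (a) and (b), and let $x\in W_n$. We claim that
$$\mu(x)\big(|A(x)-A(n)|+e^{V(n)}\big)\le(w+2)u^{1/2}.$$
For $x\le n$ this follows from (b). For $x>n$, use (b) together with $\mu(x)\le\bar\mu_n\le u^{1/4}e^{-V(n)}$. Lemma 1.7 now gives the estimates in (ii) for every such $n$.

By Fact 1.6 and the law of the iterated logarithm for $Z$ at $0$, almost surely $\Lambda(x)=O(\mu(x)G(x)\log(x+2))$ for $x\geq0$. So if $\Lambda(x)>2u^{1-\delta}$ with $x\in I_j$ and $1\le j\le N-m$, then $j$ is deep, hence regular. Let $n$ be the first index maximizing $\bar\mu_i$ over $|i-j|\le2w$. Then $|n-j|\le w/2$, so $x\in W_n$ and $n$ satisfies (a) and (b). The first estimate in (ii), with $t=\infty$, gives (c). ∎

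### 2.2. Approximation by a Poisson process

**Proposition 2.3.** *There is a finite measure $q_u$ on $\{M>u^{-\delta}\}$ with the following properties. Outside a negligible event, the points $(n,M_n/u,R_n)$ given by the traps in $[1,N]$ can be made to coincide with a Poisson process whose intensity at each integer is $u^{-\kappa}q_u$. Moreover:*

*(i) for every $s>0$, $q_u$ converges weakly to $\Pi$ on $\{M>s\}$;*

*(ii) $q_u(f(R);M>s)\le Cs^{-\kappa}Ef(\mathcal R)$ for all $s>0$ and all nondecreasing $f\ge0$, where $C$ does not depend on $\delta$ for large $u$;*

*(iii) for large $u$, $q_u$ is carried by $\{R\ge r_*-\epsilon\}$.*

*Proof.* Apply Fact 1.8 to the local versions, with $k=2m$. We have $p_1\le Cu^{-\kappa(1-\delta)}$, and $p_2\le Cu^{-\kappa-c}$ by (2.4) and Lemma 2.1. The error is therefore negligible. It remains to study the law of one mark.

Let $\mathcal F_w=\sigma(V(x),x\le w)$, and let $\mathcal A\in\mathcal F_w$ be the event that $0$ satisfies (a) and (b). Given $\mathcal F_w$, $M_0$ has the law of $2\mathcal E(a_1+a_2G')$, where $G'$ is an independent copy of $G$ and, on $\mathcal A$,
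$$a_1=\bar\mu_0A(w)\le wu^{1/2},\qquad a_2=\bar\mu_0e^{V(w)}\in[\tfrac12,u^{1/2}].$$
For $y\ge u^{1-\delta}$, the probability that $2\mathcal Ea_1>u^{-1/8}y$ is at most $\exp(-y^{1/8})$. Also $p(ye^{-V(w)})=p(y)$. Fact 1.1 thus gives, uniformly on $\mathcal A$ and in $y\ge u^{1-\delta}$,
$$P(M_0>y\mid\mathcal F_w)=(1+o(1))\,y^{-\kappa}\bar\mu_0^\kappa\,p(y/\bar\mu_0)\,e^{\kappa V(w)}.\tag{2.5}$$

By (2.2) there is $c'>0$ such that the event $\mathcal N=\{\sum_{|i|>w}\bar\mu_i\le u^{-c'}\}$ satisfies $Q(\mathcal N^c)\le Cu^{-c}$. Define
$$q_u(F)=u^\kappa E\big[F(M_0/u,R_0)\,Q(\mathcal N\mid\mathcal F_w);\ \mathcal A,\ M_0>u^{1-\delta}\big].$$
By (2.5) and Hölder's inequality, the factor $Q(\mathcal N\mid\mathcal F_w)$ removes from the law of the mark a mass at most
$$Cu^{-\kappa(1-\delta)}E_Q[\bar\mu_0^\kappa;\mathcal N^c]\le Cu^{-\kappa-c}.$$
So it changes the Poisson process only on a negligible event. Next, (2.5) gives, uniformly in $s\ge u^{-\delta}$ and $f\ge0$,
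$$q_u(f(R);M>s)=(1+o(1))\,s^{-\kappa}E_Q\big[\bar\mu_0^\kappa\,p(s/\bar\mu_0)f(R_0);\mathcal A\cap\mathcal N\big].$$
For large $u$ we have $\mathcal A\cap\mathcal N\subset\mathcal M$, and on this event $R(\mathbb T)-2u^{-c'}\le R_0\le R(\mathbb T)$. Finally $Q(\mathcal M\setminus(\mathcal A\cap\mathcal N))\to0$, since the proof of Lemma 2.1 shows that (b) holds with $Q$-probability tending to one. The three properties follow. ∎

**Lemma 2.4.** *The variable $\mathcal R$ has some exponential moment, and $0<\inf_sc(s)<\infty$. If $\kappa<1$ and $\lambda<c(s)$, then $Ee^{\lambda\mathcal R}<\infty$.*

*Proof.* By (2.2), if $c'$ is small, the largest $|i|$ with $\bar\mu_i>e^{-c'|i|}$ has an exponential tail under $Q$. On $\mathcal M$ we have $R(\mathbb T)\le\sum_i\min(1,2\bar\mu_i)$. Hölder's inequality gives the first claim.

The second claim is clear for $\kappa\ge1$. For $\kappa<1$, finiteness is clear, and positivity follows from
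$$\Pi(e^{\lambda MR/s}-1;M\le s)\le\frac\lambda s\int_0^s\Pi(Re^{\lambda R};M>y)\,dy\le C\lambda s^{-\kappa}E[\mathcal Re^{\lambda\mathcal R}].$$

Finally let $\lambda<\lambda'<c(s)$. The function $y^{-\kappa}p(y)$ is strictly decreasing, and $p$ is continuous and log-periodic. Hence $\Pi(R\in\cdot\,;\ s\lambda/\lambda'<M\le s)$ dominates a positive multiple of the law of $\mathcal R$. Since $\Pi(e^{\lambda'MR/s}-1;M\le s)<\infty$, the last claim follows. ∎

### 2.3. The $\liminf$

Fix $s>0$. Let $n^*$ be the first trap $n\geq1$ with $M_n>su$, and put
$$R^*=R_{n^*},\qquad\Sigma=\sum_{\text{traps }1\le n<n^*}M_nR_n,\qquad Y(n)=\int_{(0,n]}\min(\Lambda,2u^{1-\delta})\,d\nu .$$
By stationarity $EY(n)=na(u)$, where $a(u)=E\min(2\mathcal E\mu(0)G,2u^{1-\delta})$. Here $\mu(0)$ is independent of $G$, and $E\mu(0)=1$ when $\kappa=1$. By Fact 1.1,
$$a(u)=O(u^{(1-\delta)(1-\kappa)})\ \ (\kappa<1),\qquad a(u)\sim(1-\delta)\bar p\,h\ \ (\kappa=1),\qquad a(u)\to1/v\ \ (\kappa>1).\tag{2.6}$$

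**Proposition 2.5.** *Almost surely, as $u\to\infty$:*

*(i) $\limsup n^*/(u^\kappa\log_2u)=1/\Pi(M>s)$.*

*(ii) If $\kappa<1$, then $Y(N)\le u$ eventually, and*
$$\limsup\frac{\Sigma}{su\log_2u}=\limsup\frac{\Sigma+suR^*}{su\log_2u}=\frac1{c(s)}.$$

*(iii) If $\kappa\ge1$, then $Y(n)\sim na(u)$ uniformly in $u^\kappa\le n\le N$. Moreover $\Sigma+suR^*\le C\delta u^\kappa a(u)\log_2u$ eventually, where $C$ does not depend on $\delta$.*

*Proof.* We compute probabilities in the Poisson model. We spread each point uniformly over its unit interval and extend the process to $(0,\infty)$. Put $\varpi_u=q_u(M>s)$, which tends to $\Pi(M>s)$.

Up to rounding, $n^*$ is exponential with rate $u^{-\kappa}\varpi_u$. In particular $\{n^*>N/2\}$ is negligible, so these computations apply to the traps up to negligible errors. The variable $R^*$ is independent of $\Sigma$, with law $q_u(R\in\cdot\mid M>s)$. Conditioning on $n^*$ gives
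$$Ee^{\lambda\Sigma/su}=\frac{\varpi_u}{\varpi_u-q_u(e^{\lambda MR/s}-1;M\le s)}\tag{2.7}$$
whenever the denominator is positive.

*Upper bounds in (i) and (ii).* For $u=e^{kd}$ we have $\log_2u=\log k+O(1)$. The upper bound in (i) thus follows from the Borel–Cantelli lemma.

Let $\kappa<1$ and $\lambda<c(s)$. By Proposition 2.3(ii), for $\eta<s$,
$$q_u(e^{\lambda MR/s}-1;M\le\eta)\le C\eta^{1-\kappa}E[\mathcal Re^{\lambda\mathcal R}].$$
On $\{M>\eta\}$, Proposition 2.3(ii) and Lemma 2.4 show that $e^{\lambda R}$ is uniformly integrable. The denominator of (2.7) therefore has a positive limit, and $Ee^{\lambda R^*}$ is bounded. So $P(\Sigma+suR^*>\chi su)\le Ce^{-\lambda\chi}$ for all $\chi$, and the Borel–Cantelli lemma gives the upper bound in (ii). The event $\{Y(N)>u\}$ is negligible by (2.6) and Markov's inequality.

*Lower bounds in (i) and (ii).* Let $\kappa<1$ and $\lambda>c(s)$. Choose $\eta>0$ such that the set $\mathcal K=\{\eta<M\le s,\ R<1/\eta\}$ satisfies $\Pi(e^{\lambda MR/s}-1;\mathcal K)>\Pi(M>s)$. For large $u$ there is then $\lambda_u\in(0,\lambda)$ with
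$$q_u(e^{\lambda_uMR/s}-1;\mathcal K)=\varpi_u.$$
The values $MR/s$ of the points in $\mathcal K$ that precede $n^*$ are the steps of a terminating renewal process. These steps are at most $1/\eta$. Tilting by $e^{\lambda_uy}$ turns the defective step law into a probability. Applying this change of measure at the first passage above $\chi$ gives
$$P(\Sigma>\chi su)\ge e^{-\lambda(\chi+1/\eta)}.\tag{2.8}$$

Fix $\alpha>1$. Take $u_k=\exp(d\lfloor k^\alpha\rfloor)$ and $n_k=N(u_{k-1})+3m(u_k)$. The probability that $M_n>su_k$ for some $n\le n_k$ is at most $Cn_ku_k^{-\kappa}$, which is summable.

Let $\hat n_k$ and $\hat\Sigma_k$ be defined like $n^*$ and $\Sigma$, using only the local versions in $(n_k,N(u_k)]$. These pairs are independent as $k$ varies. Eventually $n^*=\hat n_k$ and $\Sigma\ge\hat\Sigma_k$ at $u=u_k$. By (2.8), the event $\{\hat\Sigma_k>su_k\log k/\lambda\}$ has probability at least $c/k$, so it occurs infinitely often. For every $\kappa$ and every $\lambda>\Pi(M>s)$, the same holds for $\{\hat n_k>u_k^\kappa\log k/\lambda\}$. Since $\log_2u_k\sim\alpha\log k$, we conclude by letting $\alpha\downarrow1$.

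*Proof of (iii).* The local version of $Y(n)$ has variance at most $Cmnu^{1-\delta}a(u)$. Chebyshev's inequality along a geometric grid of values of $n$, together with monotonicity, gives the first claim.

By (i), eventually $n^*\le n_1:=\lceil C_1u^\kappa\log_2u\rceil$, where $C_1=2/\Pi(M>s)$. Then $\Sigma$ is at most the sum $\Sigma_1$ of $M_nR_n$ over the traps $n\le n_1$ with $M_n\le su$. We bound its moments in the Poisson model with Proposition 2.3(ii).

If $\kappa>1$, then $E\Sigma_1\le Cn_1u^{-(1-\delta)(\kappa-1)}$, so $\{\Sigma_1>u^\kappa\}$ is negligible. If $\kappa=1$, then for large $u$ we have $E\Sigma_1\le Cn_1\delta h$ and $\operatorname{Var}\Sigma_1\le Cn_1u$. So $P(\Sigma_1>2Cn_1\delta h)=O(h^{-2})$, which is summable. In both cases $suR^*=O(uh)$, and the claim follows. ∎

*Proof of Theorem 1.2.* Take $u$ large. The local time on $(-\infty,0]$ and the time spent there are almost surely bounded.

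Suppose that $\mathcal L^*(t)\le(1-2\epsilon)su$. By Lemma 2.2(ii), $\bar\mu_{n^*}\ell(t,n^*)\le su<M_{n^*}$. By Lemma 2.2(i), $X$ has therefore not reached $n^*+m$ at time $t$. Integrating the local time over space gives
$$t\le(1+\epsilon)(\Sigma+suR^*)+Y(n^*+m)+u^{9/10}.\tag{2.9}$$

Conversely, take $t=H(n^*-2m)$. At this time the process has not entered $W_{n^*}$, and it will never return to $(0,n^*-3m]$, which contains the windows of all earlier traps. Lemma 2.2 gives
$$\mathcal L^*(t)\le(1+2\epsilon)su,\qquad t\ge\max\big((1-\epsilon)\Sigma-u^{9/10},\ Y(n^*-3m)\big).\tag{2.10}$$

Let $f(U)$ be $U\log_2U$, $U\log U\log_2U$ or $U^\kappa\log_2U$, according as $\kappa<1$, $\kappa=1$ or $\kappa>1$. We use Proposition 2.5 and (2.6). Up to a factor $1+O(\epsilon+\delta)$, the right side of (2.9) is at most $f(su)/c(s)$ for all large $u$. Up to such a factor, the time in (2.10) is at least $f(su)/c(s)$ for infinitely many $u$.

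Apply the first statement to a fine finite grid of values of $s$ in $[1,e^d]$, and the second to a value of $s$ that nearly minimizes $c(s)$. Letting $\epsilon,\delta\to0$, we obtain $\liminf f(\mathcal L^*(t))/t=\inf_sc(s)$. Inverting the regularly varying function $f$ gives the theorem. ∎

### 2.4. The $\limsup$

*Proof of Theorem 1.4. Upper bound.* For large $t$, choose $u$ with $u\le\mathcal L^*(t)<e^du$. As in the proof of (2.9), with $s=2e^d$, the process has not reached $N-m$. By Lemma 2.2(iii), the supremum of the local time is reached in the window of a trap. Lemma 2.2(ii) and Proposition 2.3(iii) give $t\ge(r_*-O(\epsilon))\mathcal L^*(t)$.

*Lower bound.* Let $g(u)=u^{-\kappa}$ if $\kappa<1$, and $g(u)=h/u$ if $\kappa=1$. Markov's inequality under $P^V$, followed by (2.1), gives for $i\geq0$
$$P\Big(\int_{(i,i+n]}\Lambda\,d\nu>\epsilon u\Big)\le nE\min\Big(1,\frac{2D_1}{\epsilon u}\Big)\le C_\epsilon ng(u).\tag{2.11}$$
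Take $u=u_k=\exp(d\lfloor Kk\log k\rfloor)$, with $K$ so large that $g(u_k)\le k^{-3}g(u_{k-1})$ eventually. For a small $\eta>0$, put $n_k=\lfloor\eta/g(u_k)\rfloor$ and $n'_k=n_{k-1}+3m(u_k)$. By (2.11), eventually the total time spent in $(-\infty,n_k']$ is at most $2\epsilon u_k$.

For $n'_k+3m<n\le n_k$, define two events through the local versions:
$$F_n=\{n\text{ is a trap},\ M_n>u,\ R_n<r_*+\epsilon\},\qquad F_n'=\Big\{\int_{(n'_k,n-3m]}\Lambda\,d\nu\le\epsilon u\Big\}.$$
They are independent. We have $P(F_n')\ge1/2$ by (2.11), and $cu^{-\kappa}\le P(F_n)\le Cu^{-\kappa}$ by the proof of Proposition 2.3. By (2.4) and Lemma 2.1,
$$\sum_{n\ne n'}P(F_n\cap F_{n'})\le C(n_ku^{-\kappa})^2+Cn_kmu^{-\kappa-c}.$$
For small $\eta$, Bonferroni's inequality shows that $\bigcup_n(F_n\cap F_n')$ has probability at least $cn_ku_k^{-\kappa}\ge c'/(k\log k)$. These unions are independent as $k$ varies, so infinitely many occur.

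When $F_n\cap F_n'$ occurs and $k$ is large, Lemma 2.2 gives, at $t=H(n+m)$,
$$t\le4\epsilon u+(1+\epsilon)(r_*+\epsilon)M_n,\qquad\mathcal L^*(t)\ge(1-2\epsilon)M_n .$$
Since $M_n>u$, this proves the lower bound.

*The value (1.4).* The laws of $\mathcal R$ and of $R(\mathbb Z)$ under $Q$ are equivalent, because integer shifts of $Q$ are equivalent. Bounding $e^{-V}$ from below by geometric sequences on both sides of a site $x$ gives
$$\frac{\sum_y\mu(y)}{\mu(x)}\ge2(1-\omega_x)\frac{\omega_+}{2\omega_+-1}+2\omega_x\frac{1-\omega_-}{1-2\omega_-}.$$
The right side is affine in $\omega_x$, and its minimum over $[\omega_-,\omega_+]$ is the inverse of (1.4). This value is approached with positive $Q$-probability. Take $\omega$ close to $\omega_+$ on a long interval to the left of $0$, close to $\omega_-$ on a long interval to the right, and close to the minimizing endpoint at $0$. ∎

## 3. Almost sure behavior when $\kappa=0$

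In this section we assume (R) and fix $\epsilon\in(0,1/10)$. The reflected process $-X$ is a model of the same type, whose potential has the law of $-V$.

### 3.1. The width of a valley

Let $\tau_b$ and $\tau_y^-$ be the first positive points where $V\ge b$ and $V<-y$ respectively. Let $\sigma_b$ be the first point $x\ge0$ where $V(x)-\inf_{[0,x]}V\ge b$.

**Fact 3.1.** *For $b\ge1$ and $y,i,j\ge0$:*

*(i) $P(\tau_b<\tau_y^-)\le C(1+y)/b$, and $P(\tau_b<\tau^-_\epsilon)\ge c_\epsilon/b$;*

*(ii) $E\,\nu\{0<x<\tau_y^-:\ y+V(x)\in[i,i+1]\}\le C(1+i)$;*

*(iii) $P(\sigma_b>jb^2)\le Ce^{-cj}$.*

These are the classical estimates for centered processes of finite variance. The first is the gambler's ruin estimate, which comes from optional stopping [16, Section 5.1]. The second comes from the Wiener–Hopf formula for the Green function ([22, Section 19], [2, Theorem VI.20]). The third follows from the central limit theorem and the Markov property.

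Since $r>2$, the Borel–Cantelli lemma also gives, almost surely as $h\to\infty$,
$$\sup\big\{|V(x)-V(y)|:\ |x|\le h^2\log^3h,\ |x-y|\le2\big\}=o(h).\tag{3.1}$$
We use (3.1) without further mention to control overshoots and to round points to integers.

**Lemma 3.2.** *We have $0<\lambda_V<\infty$. If $\lambda<\lambda_V$, then $\sup_{b\ge10}Ee^{\lambda R((0,\sigma_b])}<\infty$.*

**Lemma 3.3.** *If $\lambda>\lambda_V$, there is $z_0>0$ with the following property. For arbitrarily large $\chi$, some $z\in[z_0,1]$ satisfies $P(\Theta_z>\chi)\ge e^{-\lambda\chi}$.*

### 3.2. The $\liminf$

*Proof of the lower bound in Theorem 1.3.* Fix $\lambda<c_0$ and a small $\delta>0$. Put $h=(1+\delta)^k$, $b=(1-\delta)h$ and $N=\lfloor h^2\log^3h\rfloor$.

We cut the positive half-line into pieces $(x_{j-1},x_j]$, starting from $x_0=0$. Let $x_j'$ be the first point after $x_{j-1}$ where $V$ is at least $b$ above its infimum since $x_{j-1}$. Let $x_j$ be the next exit of $V$ from $(V(x'_j)-h/4,\ V(x'_j)+4\delta h)$. Let $J$ be the first $j$ for which this exit is through the top. Put $R_j=R((x_{j-1},x'_j])$.

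The $R_j$ are i.i.d. and independent of the exit sides. By Donsker's theorem, an exit through the bottom has probability at most $17\delta$ for large $k$. The bound in Lemma 3.2 does not depend on $\delta$. So, for small $\delta$, $E\exp(\lambda\sum_{j\le J}R_j)$ is bounded in $k$. We make the same construction, independently, on the negative half-line. Summing over the pieces of both sides, the Borel–Cantelli lemma gives
$$\sum R_j\le(1+\epsilon)\lambda^{-1}\log k\qquad\text{eventually}.\tag{3.2}$$
By Fact 3.1(iii), we also have $x_J\le N$ eventually.

Choose an integer $n_j$ next to the bottom of $[x_{j-1},x_j']$, so that $V(n_j)$ is within $o(h)$ of the infimum there. We claim that, for $x$ in the $j$-th piece,
$$\mu(x)\big(|A(x)-A(n_j)|+e^{V(n_j)}\big)\le e^{b+o(h)}.$$
For $x\le n_j$ this holds because rises are at most $b$. For $n_j<x\le x_j'$, the values of $V$ lie in an interval of length $b+o(h)$. For $x>x_j'$, we have $V(x)\ge V(x'_j)-h/4-o(h)$, while $V\le V(x_j')+4\delta h+o(h)$ on the whole range of integration. In this last case we also have $\mu(x)\le e^{-h/2}\mu(n_j)$.

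Now let $t$ be such that $u=\mathcal L^*(t)\in[e^h,e^{(1+\delta)h}]$. Let $T_j$ be the time spent in the $j$-th piece up to time $t$, and $U_j\le u$ the supremum of the local time there. Lemma 1.7 gives
$$|T_j-U_jR_j|\le3\epsilon U_jR_j+ue^{-\delta h/2}.\tag{3.3}$$

By Fact 1.6, $\mathcal L(H(x_J),n_J)$ is exponential under $P^V$, with mean at least $e^{(1+3\delta)h-o(h)}$. So it exceeds $e^{(1+2\delta)h}$ for all large $k$. Hence $X$ has not reached $x_J$ at time $t$, and the same holds on the negative side. By (3.2) and (3.3),
$$t\le(1+O(\epsilon))\lambda^{-1}u\log k.$$
As $\log k\sim\log_3u$ and $\mathcal L^*(t)\to\infty$, the lower bound follows. ∎

For the upper bound we take $h=h_k=k^k$ and $N_k=kh_k^2$. A *well* at scale $k$ consists of points $-N_k\le x_-<0<n<x_+\le N_k$, with $n$ an integer, such that:

- moving from $n$ to $x_-$, or from $n$ to $x_+$, $V$ never falls by more than $2h$;
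- $V(x_-)\ge9h$ and $V(x_+)\ge V(n)+9h$.

**Lemma 3.4.** *For each $k$ at which the environment has a well, select one as a function of $V$, and let $R=R([x_-,x_+])$. Almost surely, for all large such $k$, there is a time $t$ with*
$$\log_3\mathcal L^*(t)\sim\log k,\qquad|t/\mathcal L^*(t)-R|\le3\epsilon R+e^{-h}.$$

*Proof.* We have $V\le2h$ on $[0,n]$. Hence
$$P^V(H(x_-)<H(n))=\frac{A(n)}{A(n)-A(x_-)}\le e^{-6h}.$$
Also $|A(x_\pm)-A(n)|\ge e^{V(n)+6h}$. By Fact 1.6, outside a quenched probability $2e^{-h}$, $\ell(\cdot,n)$ reaches $e^{V(n)+5h}$ before $X$ leaves $(x_-,x_+)$. Let $t$ be this time. On $[x_-,x_+]$, the last term in Lemma 1.7 is at most $e^{2h+o(h)}$, by the condition on falls. Taking the supremum and the integral in that lemma gives $e^{4h}\le\mathcal L^*(t)\le e^{8h}$ and the stated estimate. ∎

*Proof of the upper bound in Theorem 1.3.* By reflection we may assume $c_0=\lambda_V$. Fix $\lambda>\lambda_V$, and take $z_0$ and a pair $(\chi,z)$ from Lemma 3.3. We consider the integers $k\in[e^{\lambda\chi},2e^{\lambda\chi}]$.

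A *climb* is an increase of $V$ by $10h$, within a distance $N_k/4$, before any fall of $h/4$. By Donsker's theorem, a climb starting from a given stopping time has probability at least $c$.

Put $K=\log(2/z_0)+1$ and $\zeta_0=N_{k-1}$. Let $\zeta_{j+1}$ be the first point after $\zeta_j$ where $V\le V(\zeta_j)-K$. For an integer $j\in[h,2h]$, let $V'=V(\zeta_j+\cdot)-V(\zeta_j)$, and define $\mu'$ and $\varsigma_z'$ from $V'$. Let $\alpha$ be the first point where $z\int_{(0,\alpha]}\mu'd\nu\ge\chi-2$ and $ze^{-V'(\alpha)}\le1$. Consider the following four successive events.

1. There is no rise of $h$ on $[\zeta_0,\zeta_j]$.
2. We have $\alpha<\varsigma'_z$, and $V'<h/2$ on $[0,\alpha]$.
3. After $\alpha$, $V'$ gains $h/2$ before going below $V'(\alpha)-\epsilon$.
4. A climb follows.

By Fact 3.1(i), event 1 has probability at least $(1-C/h)^{2h}\ge c$.

If $\Theta_z>\chi$ for $V'$, then $\alpha<\varsigma_z'$. For the walk, this is because each site before $\varsigma'_z$ carries mass at most $1$, and $z\mu'(x)\le1$ forces $ze^{-V'}\le1$ at $x-1$ or at $x$. So event 2 has conditional probability at least $e^{-\lambda\chi}-C/h\ge1/(2k)$. Events 3 and 4 have conditional probabilities at least $c/h$ and $c$.

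On the intersection of the four events, the first rise of $h$ occurs between $\zeta_j$ and $\zeta_{j+1}$. These intersections are therefore disjoint as $j$ varies, and their union has probability at least $c/k$. Event 3 ends no later than the first rise of $2h$. By Fact 3.1(iii), requiring it to end before $N_k/2$ costs only $Ce^{-ck}$.

Let $E_k$ be the event that this happens for some $j$, and that a climb to the left starts from $-N_{k-1}$. Then $P(E_k)\ge c/k$. The event $E_k$ depends only on the increments of $V$ on $\{N_{k-1}\le|x|\le N_k\}$. Using infinitely many values of $\chi$, with disjoint ranges of $k$, we get independent events whose probabilities have infinite sum. So infinitely many occur.

By the law of the iterated logarithm, $\sup_{|x|\le N_{k-1}}|V(x)|=o(h_k)$. Hence on $E_k$, for large $k$, the ends $x_\pm$ of the two climbs and $n=\lceil\zeta_j\rceil$ form a well. Since $V(\zeta_j)\le-h+o(h)$, the point $\zeta_j$ is the lowest point of $[x_-,\zeta_j]$. By events 2 to 4, we thus have $ze^{V(\zeta_j)}\mu\le e^\epsilon$ on the whole well, while the integral of this function is at least $\chi-2$. Therefore
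$$R([x_-,x_+])\ge e^{-\epsilon}(\chi-2)\ge e^{-\epsilon}\big(\lambda^{-1}\log(k/2)-2\big).$$
Lemma 3.4 concludes the proof. ∎

### 3.3. Brox's diffusion

*Proof of Theorem 1.5.* By Lamperti's representation, for $z\le1$ the variable $\Theta_z$ is the hitting time of $2$ by a two-dimensional Bessel process started from $2\sqrt z$. Thus
$$Ee^{\lambda\Theta_z}=\frac{J_0(2\sqrt{2\lambda z})}{J_0(2\sqrt{2\lambda})}\qquad\text{for }0\le\lambda<j_0^2/8,$$
and for $z<1$ this expectation is infinite beyond that range. So $c_0=j_0^2/8$.

For the $\limsup$, we use the excursions of $V$ above its infimum [18, Chapter XII]. The depth $y=-\inf_{[0,\sigma_b]}V$ is exponential with mean $b$. Given $y$, the excursions before the minimum, indexed by their level above the minimum, form a Poisson process on $[0,y]$ restricted to heights less than $b$. After the minimum, $V+y$ is an independent three-dimensional Bessel process stopped at $b$.

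Removing the restrictions on level and height, and running the Bessel process forever, gives a variable $\mathcal R_\infty\ge R((0,\sigma_b])$ that is independent of $y$. Each of these changes adds $O(1/b)$ in expectation. Hence
$$E\big[\mathcal R_\infty-R((0,\sigma_b])\big]\le C/b.\tag{3.4}$$
By Williams' time reversal, $\mathcal R_\infty$ is the sum of two independent copies of $\int_0^\infty e^{-\mathrm{BES}_3(x)}dx$. Each copy has the law of the hitting time of $2$ by a two-dimensional Bessel process started from $0$ (see [7, Section 2]). So $Ee^{-\lambda\mathcal R_\infty}=\mathrm I_0(2\sqrt{2\lambda})^{-2}$, where $\mathrm I_0$ is the modified Bessel function. As in [23], de Bruijn's theorem [3, Theorem 4.12.9] gives
$$\log P(\mathcal R_\infty\le x)\sim-8/x\qquad(x\to0).\tag{3.5}$$

*Upper bound.* We use the pieces of Subsection 3.2, for which $EJ\le2$. By (3.4), (3.5) and the Borel–Cantelli lemma, eventually all the $R_j$ exceed $8(1-\epsilon)/\log k$. Apply (3.3) to a piece with $U_j=u$. This gives $t\ge(8-O(\epsilon))u/\log k$, as required.

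*Lower bound.* Take $h=k^k$. Ask that the potential after $N_{k-1}$ satisfy
$$y\ge h,\qquad\sigma_h\le N_k/4,\qquad R((0,\sigma_h])\le8(1+\epsilon)/\log k,$$
where $y$ is defined with $b=h$. Ask also that a climb follow $\sigma_h$, and that a climb to the left start from $-N_{k-1}$. These events are independent as $k$ varies. By (3.5) they have probability at least $c/k$, so infinitely many occur.

For large $k$ each of them produces a well, with $n$ next to the minimum. Outside $[N_{k-1},N_{k-1}+\sigma_h]$, the potential in this well is at least $h/2$ above its minimum. The well therefore has width at most $8(1+2\epsilon)/\log k$, and Lemma 3.4 concludes the proof. ∎

## 4. Some lemmas

### 4.1. Proof of Lemma 1.7

We first show that, for $a\in\mathbb R$, $\varrho>0$ and $K\ge1$,
$$P\big(\exists s\geq0,\ \exists y\in[a-\varrho,a+\varrho]:\ |\mathcal L_B(s,y)-\mathcal L_B(s,a)|>\epsilon\mathcal L_B(s,a)+K\varrho\big)\le Ce^{-cK},\tag{4.1}$$
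where the constants depend only on $\epsilon$. By scaling, take $\varrho=1$.

By the first Ray–Knight theorem, the local times collected in $[a-1,a+1]$ before $B$ hits $a$ are dominated by $\sup_{[0,1]}Z$. This exceeds $K/3$ with probability at most $4e^{-K/12}$.

After $B$ hits $a$, consider the times at which its local time at $a$ reaches $l_j=(K/6)(1+\epsilon/4)^j$, for $j\ge0$. By the second Ray–Knight theorem, the new local times on each side of $a$ then form a squared Bessel process of dimension $0$ started from $l_j$. This is a martingale whose bracket grows at rate at most $8l_j$ while it stays below $2l_j$. So it leaves $[(1-\epsilon/4)l_j,(1+\epsilon/4)l_j]$ within distance $1$ with probability at most $2\exp(-\epsilon^2l_j/256)$. Summing over $j$, and using monotonicity in $s$ between these times, we get (4.1).

Now apply (4.1) under $P^V$, with $a=A(n)$, $\varrho=2^je^{V(n)}$ and $K=(\log N)^2/2$, for all $|n|\le N$ and $0\le j\le N^2$. The probabilities of failure are summable in $N$. Since $\sup_{|x|\le N}|V(x)|=O(N)$ almost surely, every $|x|\le N$ admits such a $j$ with
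$$|A(x)-A(n)|\le\varrho\le2\big(|A(x)-A(n)|+e^{V(n)}\big).$$
Multiplying by $\mu(x)$ gives the lemma. ∎

### 4.2. Proof of Lemma 2.1

Put $s=u^{1-2\delta}$. Let $\mathcal B\in\mathcal F_{2w}$ be the event that $0$ is not regular. Every rise is at most the sum of the $\log\beta_i$ over the cells involved, and $E_Q\beta_i^{\kappa'-\kappa}\le E\beta_1^{\kappa'}$. Together with (2.2) and $\bar\mu_0\ge1/2$, this gives
$$Q(\mathcal B)\le u^{-(\kappa'-\kappa)/4}e^{Cw}+Ce^{-cw}\le Cu^{-c},$$
if $\gamma$ is small.

Write $D_0=\beta_0(1+A(2w))+\beta_0e^{V(2w)}y_{2w}$. The first term has a moment of order $\kappa'$ at most $e^{Cw}$, and $y_{2w}$ is independent of $\mathcal F_{2w}$. By Hölder's inequality,
$$P(D_0\ge s,\mathcal B)\le Cs^{-\kappa'}e^{Cw}+Cs^{-\kappa}E_Q[\beta_0^\kappa;\mathcal B]\le Cs^{-\kappa'}e^{Cw}+Cs^{-\kappa}u^{-c}.$$

For $k>w$ we have
$$D_0\le\beta_0(1+A(k-1))+\beta_0e^{V(k-1)}D_k.$$
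Here $D_k$ is independent of $\mathcal F_{k-1}$, and the first term is at most $D_0$. Therefore
$$P(D_0\ge s,D_k\ge s)\le Cs^{-2\kappa}+Cs^{-\kappa}E\min(1,2\beta_0e^{V(k-1)})^{\kappa}\le Cs^{-2\kappa}+Cs^{-\kappa}e^{-cw},$$
where we used $\min(1,x)^\kappa\le x^{\kappa/2}$. None of these constants depends on $\delta$. The lemma follows by choosing first $\gamma$ and then $\delta$ small. ∎

### 4.3. Proofs of Lemmas 3.2 and 3.3

Put $\phi(\lambda)=\sup_zEe^{\lambda\Theta_z}$. Note that $\Theta_z=0$ for $z>2$, and that $ze^{-V}\le2$ on $(0,\varsigma_z)$. Before $\varsigma_z$, the quantities $z\int_{(0,x]}\mu\,d\nu$ and $\theta(x):=z\int_{(0,x]}e^{-V}d\nu$ differ by at most $1$.

Let $\eta_z$ be the first point $x\ge0$ where $ze^{-V(x)}\ge1/4$, and put $z'=ze^{-V(\eta_z)}\geq1/4$. Splitting at $\eta_z$ gives
$$\Theta_z\le W+1+\Theta'_{z'},\qquad W:=z\int_{(0,\eta_z)}\mu\,d\nu\le\tfrac14\Theta_{4z},\tag{4.2}$$
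where $\Theta'$ is computed from the increments of $V$ after $\eta_z$.

*Proof of Lemma 3.2.* Let $\Gamma_z=\int_{(0,\varsigma_z)}(ze^{-V})^{1/2}d\nu$. By Fact 3.1(ii), $\sup_zE\Gamma_z<\infty$. The Markov property then gives $P(\Gamma_z>jC)\le2^{-j}$, uniformly in $z$. Since $\Theta_z\le1+\sqrt2\,\Gamma_z$, we get $\lambda_V>0$. For large $K$ we have $P(\sup_{[0,n]}|V|\le K)\ge e^{-Cn}$, and on this event $\Theta_{e^{-K}}\ge(n-1)e^{-2K}$. So $\lambda_V<\infty$.

We next show that, for $\lambda<\lambda_V$, $z\in[1/4,2]$ and $b\ge2$,
$$E[e^{\lambda\Theta_z};\tau_b<\varsigma_z]\le C/b.\tag{4.3}$$
By the Markov property at $\tau_b$, we may replace $\Theta_z$ by $\theta(\tau_b)$. We have
$$e^{\lambda\theta(\tau_b)}\le1+\lambda\int_{(0,\tau_b]}e^{\lambda\theta(x)}ze^{-V(x)}\nu(dx).$$
On $\{x\le\tau_b,\ x<\varsigma_z\}$, the conditional probability of $\{\tau_b<\varsigma_z\}$ given the past at $x$ is at most $C(1+V(x)^+)/b$, by Fact 3.1(i). On this event we also have $ze^{-V(x)}(1+V(x)^+)\le C(ze^{-V(x)})^{1/2}$. The left side of (4.3) is thus at most $Cb^{-1}(1+E[e^{\lambda\Theta_z}\Gamma_z])$. Hölder's inequality proves (4.3).

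Now let $\lambda<\lambda_V$, and choose $a\in(0,1)$ with $\lambda'=\lambda e^a<\lambda_V$. Put $z_j=e^{-ja}$ and
$$\mathcal H_j=\Big\{e^{-a}<z_j\sup_{(0,\sigma_b]}\mu\le1\Big\}.$$
These events, for the integers $j$ with $z_j\le2$, form a partition.

On $\mathcal H_j$ we have $\eta_{z_j}\le\sigma_b<\varsigma_{z_j}$ and $\lambda R((0,\sigma_b])\le\lambda'\Theta_{z_j}$. Moreover $z'\in[1/4,2]$, and $V(\sigma_b)-V(\eta_{z_j})\ge b-\log8$. By (4.2), (4.3) and Hölder's inequality,
$$E[e^{\lambda R((0,\sigma_b])};\mathcal H_j]\le\frac Cb\,E[e^{\lambda'W};\eta_{z_j}\le\sigma_b]\le\frac Cb\,\phi(\lambda')^{1/4}P(\eta_{z_j}\le\sigma_b)^{3/4}.$$
Doob's inequality and Fact 3.1(iii) give $E\sup_{[0,\sigma_b]}V^2\le Cb^2$. Hence $P(\eta_{z_j}\le\sigma_b)\le C\min(1,b^2/j^2)$, and the sum over $j$ is bounded uniformly in $b$. ∎

*Proof of Lemma 3.3.* Choose $\lambda_1\in(\lambda_V,\min(\lambda,4\lambda_V))$. For $y>0$ let $F(z)=Ee^{\lambda_1\min(\Theta_z,y)}$ and $F^*=\sup_zF(z)<\infty$. By (4.2),
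$$F^*\le e^{\lambda_1}\phi(\lambda_1/4)\sup_{z\ge1/4}F(z).$$
Let $z>1$. For the diffusion, $F(z)=1$. For the walk, $z\mu(1)\le1$ implies $z/\rho_1\le1$, so conditioning on the first step gives
$$F(z)\le e^{\lambda_1}\Big(\sup_{[z_0,1]}F+P(\rho_1>1/z_0)F^*\Big).$$
Choosing $z_0\le1/4$ small, we obtain in both models $F^*\le C\sup_{[z_0,1]}F$, with $C$ independent of $y$. Letting $y\to\infty$ gives $\sup_{z\in[z_0,1]}Ee^{\lambda_1\Theta_z}=\infty$. Since $\lambda_1<\lambda$, the bound $\sup_{z\in[z_0,1]}P(\Theta_z>\chi)\le e^{-\lambda\chi}$ must fail for arbitrarily large $\chi$. ∎

### 4.4. From continuous to discrete time

Let $t_n$ be the time of the $n$-th jump of $X$, so that $t_n\sim n$. The successive holding times $e_{x,1},e_{x,2},\dots$ at a site $x$ are i.i.d. exponential. By the exponential maximal inequality,
$$P\Big(\exists j:\ \Big|\sum_{i\le j}e_{x,i}-j\Big|>\epsilon j+(\log n)^2\Big)\le2e^{-c_\epsilon(\log n)^2}.$$
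A union bound over $|x|\le n$ shows that, almost surely for large $n$,
$$|\mathcal L^*(t_n)-\xi^*(n)|\le\epsilon\xi^*(n)+(\log n)^2.$$
All our normalizations are regularly varying with positive index. Theorems 1.2, 1.3 and 1.4 therefore hold for $\xi^*$. ∎
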